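# A one-page proof of Roitman's basis theorem for free conformal and vertex algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roitman found monomial bases for the free vertex algebra of constant locality $N$, for the enveloping algebra of its coefficient Lie algebra, and for the positive part of that algebra. We obtain all three from one triangular change of basis in the free associative algebra: cut a word into descending runs, and replace each run by a power of the Vandermonde product applied to an (anti)symmetrized word. The ideal of locality relations is spanned by a subset of the new basis, so spanning and linear independence follow together.

## 1. The theorem and its earlier proofs

### Statement

Let $\Bbbk$ be a field of characteristic $0$, let $\mathcal B$ be any linearly ordered set, and let $N\ge 0$ be an integer. Put
$$X=\{a(n): a\in\mathcal B,\ n\in\mathbb Z\}.$$
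The letter $x=a(n)$ has *symbol* $a$ and *index* $n$, and we write $x+r=a(n+r)$. Order the letters first by index and then by symbol.

A word $x_1\cdots x_k$ has a **descent at $i$** if
$$x_i>x_{i+1}+N,\qquad\text{or}\qquad x_i=x_{i+1}+N\ \text{ and $N$ is odd}.$$
It is **admissible** if it has no descent. Thus $a_1(n_1)\cdots a_k(n_k)$ is admissible exactly when, for all $i<k$,
$$
n_i-n_{i+1}\le
\begin{cases}
N-1&\text{if } a_i>a_{i+1},\text{ or if } a_i=a_{i+1}\text{ and $N$ is odd},\\
N&\text{otherwise.}
\end{cases}
$$

Let $C$ be the free Lie conformal algebra on $\mathcal B$ with constant locality $N$. Let $L$ be its coefficient Lie algebra, and $L_+$ the span of the coefficients of nonnegative index. The free vertex algebra is $V=U(L)/U(L)L_+$, with vacuum $\mathbf 1$.

**Theorem 1** (Roitman [R1, §3.4]).

* (a) *The admissible words form a basis of $U(L)$.*
* (b) *The admissible words with all indices nonnegative form a basis of $U(L_+)$.*
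* (c) *The vectors $w\mathbf 1$, where $w$ is admissible and is either empty or has negative last index, form a basis of $V$.*

These objects have a concrete description. Let $T=\Bbbk\langle X\rangle$, and let $I\subset T$ be the two-sided ideal generated by the locality relations
$$
\sum_{s=0}^N(-1)^s\binom Ns\,[\,b(n-s),\,a(m+s)\,],\qquad a,b\in\mathcal B,\quad m,n\in\mathbb Z. \tag{1}
$$
Let $T^+$ be the span of the words with all indices nonnegative. Let $J$ be the span of the nonempty words with nonnegative last index. Then
$$
U(L)=T/I,\qquad U(L_+)=\text{the image of }T^+\text{ in }T/I,\qquad V=T/(I+J). \tag{2}
$$
This is essentially how the free objects are constructed. For completeness, the Appendix derives (2) from the universal property of $C$.

### Earlier proofs

* Roitman [R1] proves a version of the Diamond Lemma. He then checks confluence on words of length three by a calculation with 26 labelled sums of double commutators, written out for the generic form of the rewriting rules. A separate direct-limit argument gives a presentation of $L_+$.
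* Chen, Chen and Zhong [CCZ, §6] rederive (a) and (c) from a Composition–Diamond lemma for modules. They quote Roitman's confluence result.
* Roitman [R2] proves an analogue of (c) for vertex superalgebras with arbitrary locality function. He proves spanning first, and then independence by mapping to a lattice vertex algebra.
* Dotsenko, Feigin and Reineke [DFR] obtain quadratic Gröbner bases for the algebras of "almost $N$-regular" quivers. The Koszul duals of these algebras are super versions of $U(L_+)$.
* Neguț [N1], [N2, Proposition 2.22] and Neguț, Sala and Schiffmann [NSS, §2] give word bases for quadratic quantum loop groups, a much larger class of algebras with relations of the same shape as (1). Spanning is proved by straightening. Independence is proved by pairing with a shuffle algebra, using constant terms of series expansions of rational functions, and showing that the pairing is well defined and triangular. Specializing this method gives the simplest earlier route to (a) that I know.

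### What is new

Theorem 1 is Roitman's. The contribution here is its proof by an explicit construction of the following basis, which to my knowledge is new.

**Proposition 2.** *There is a basis $(e_w)$ of $T$, indexed by all words, such that $e_w=w$ for admissible $w$, and*
$$
\begin{aligned}
I&=\operatorname{span}\{e_w: w\text{ is not admissible}\},\\
T^+&=\operatorname{span}\{e_w: w\in T^+\},\\
J&=\operatorname{span}\{e_w: w\in J\}.
\end{aligned}
$$

**Proof of Theorem 1 from Proposition 2.** Use (2). Passing to $T/I$ deletes exactly the basis vectors indexed by non-admissible words, which gives (a). The surviving basis vectors of $T^+$ give (b). Deleting also the basis vectors of $J$ gives (c). ∎

The proof of Proposition 2 occupies §2. It cites no results and uses only finite sums in $T$. It needs no Diamond Lemma, confluence calculation, auxiliary representation, dual algebra, pairing or series expansion. Unlike the methods of [R2] and [N2], it is specific to constant $N$, which is the setting of Theorem 1.

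Two ingredients are borrowed. Bases adapted simultaneously to the relation subspaces of a quadratic algebra are familiar from Backelin's distributivity criterion for Koszulness; see [PP, Chapters 1–2]. Symmetric polynomials multiplied by powers of the Vandermonde product appear in the functional realizations of Feigin and Stoyanovsky [FS] and in [DFR, §3].

## 2. Proof of Proposition 2

All the spaces involved are graded by length, so we work in the span $T_k$ of the words of length $k\ge1$. (For the empty word put $e_1=1$.) Order these words lexicographically. The *leading word* $\operatorname{lw}(f)$ of a nonzero $f\in T_k$ is the largest word occurring in $f$.

Let $t_i$ be the operator on $T_k$ that raises the index of the $i$-th letter by one. These operators commute. The symmetric group acts by permuting places, and the transposition $s_i=(i,i+1)$ interchanges $t_i$ and $t_{i+1}$ by conjugation. Each $t_i$ preserves the order of words, and $t_pw>t_qw$ for $p<q$. Hence
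$$
\operatorname{lw}\big((t_p-t_q)f\big)=t_p\operatorname{lw}(f)\qquad(p<q,\ f\neq0). \tag{3}
$$

The relation (1) equals $(1-s_1)(t_1-t_2)^N$ applied to the word $b(n-N)a(m)$. Therefore $I\cap T_k=I_1+\dots+I_{k-1}$, where, with $\varepsilon=(-1)^{N+1}$,
$$
\begin{aligned}
I_i&=(1-s_i)(t_i-t_{i+1})^N\,T_k\\
&=(t_i-t_{i+1})^N(1+\varepsilon s_i)\,T_k\\
&=\{(t_i-t_{i+1})^Ng:\ g\in T_k,\ s_ig=\varepsilon g\}.
\end{aligned}\tag{4}
$$

**Step 1.** *The leading word of any nonzero $f\in I_i$ has a descent at $i$.*

Write $f=(t_i-t_{i+1})^Ng$ as in (4), and let $y=y_1\cdots y_k=\operatorname{lw}(g)$. The word $s_iy$ also occurs in $g$, so $y_i\ge y_{i+1}$. If $N$ is even, then $s_ig=-g$, which excludes equality. By (3), $\operatorname{lw}(f)=t_i^Ny$, and this word has a descent at $i$.

**Step 2.** *For each word $w$ of length $k$ there is an element $e_w\in T_k$ such that:*

* (i) *$\operatorname{lw}(e_w)=w$, and $e_w=w$ if $w$ is admissible;*
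* (ii) *$e_w\in I_i$ whenever $w$ has a descent at $i$;*
* (iii) *every word occurring in $e_w$ has the same multiset of symbols and the same index sum as $w$, and its least index and last index are at least those of $w$, respectively.*

First let $u=x_1\cdots x_r$ be a *run*, meaning a word with a descent at every $i<r$. Put $y_j=x_j-(r-j)N$. Then $y_1\ge\dots\ge y_r$, with strict inequalities if $N$ is even. Define
$$
\boxed{\;e_u=\prod_{1\le p<q\le r}(t_p-t_q)^N\ \sum_{\sigma\in S_r}(\operatorname{sgn}\sigma)^{N+1}\,\sigma(y_1\cdots y_r).\;} \tag{5}
$$

There is no cancellation in the sum over $\sigma$: for odd $N$ all signs are positive, and for even $N$ the $y_j$ are distinct. So its leading word is $y_1\cdots y_r$, and (3) gives $\operatorname{lw}(e_u)=u$. For $r=1$ we have $e_u=u$. This proves (i).

The transposition $s_i$ multiplies the sum by $\varepsilon$, and it permutes the factors $(t_p-t_q)^N$ with $(p,q)\ne(i,i+1)$. So $e_u$ has the form (4), which proves (ii).

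The symbols and the index sum are visibly constant in (5). Since the $t_p$ only raise indices, every index in $e_u$ is at least the index of $y_r=x_r$. That is both the least and the last index of $u$, which proves (iii).

Now cut an arbitrary word into maximal runs, $w=u_1\cdots u_m$, and put
$$e_w=e_{u_1}\cdots e_{u_m}.$$
Every descent of $w$ lies inside one run, and the runs of an admissible word are single letters. Hence (i)–(iii) pass from the factors to the product.

**Step 3.** *Elimination.*

Given a nonzero $f\in T_k$ with leading word $w$, subtract the multiple of $e_w$ that cancels $w$, and repeat. The leading word strictly decreases. By (iii), every word that ever appears uses only symbols from $f$, has the index sum of some word of $f$, and has no index below the least index in $f$. There are finitely many such words, so the process ends at $0$. Thus the $e_w$ span $T_k$. Their leading words are distinct, so they form a basis.

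If $f\in I_i$, then $w$ has a descent at $i$ by Step 1, and $e_w\in I_i$ by (ii). So the process never leaves $I_i$, and
$$I_i=\operatorname{span}\{e_w: w\text{ has a descent at }i\}.$$
Summing over $i$ gives the assertion about $I$.

Finally, let $M$ be $T^+$ or $J$. The leading word of an element of $M\cap T_k$ lies in $M$, and $w\in M$ implies $e_w\in M$ by (iii). So the process never leaves $M$, and $M=\operatorname{span}\{e_w:w\in M\}$. ∎

This completes the proof of Theorem 1.

**Example.** Take $N=2$ and $u=a(3)a(0)$. Then
$$e_u=(t_1-t_2)^2\big(a(1)a(0)-a(0)a(1)\big)=[a(3),a(0)]-3[a(2),a(1)],$$
which is the locality relation with leading word $u$.

**Remark.** The runs of length three are exactly the ambiguities of Roitman's rewriting system. For such a run, (5) lies in $I_1\cap I_2$ by symmetry. This observation replaces his confluence calculation.

## 3. The two companion theorems

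The other two basis theorems of [R1] also have short proofs. We include them so that all the basis theorems of that paper are covered.

### The Lie algebra $L$

Extend the lexicographic order to words of different lengths by declaring a proper prefix of a word to be larger than the word. A *Lyndon–Shirshov word* is a nonempty word larger than all its nonempty proper suffixes. We use two classical facts [Re, Chapters 4–5, with the order reversed]:

* Every word is a product $u_1\cdots u_m$ of Lyndon–Shirshov words with $u_1\le\dots\le u_m$.
* The standard bracketing $[u]$ of a Lyndon–Shirshov word $u$ is a Lie monomial equal to $u$ plus a linear combination of smaller rearrangements of $u$.

**Theorem 3** ([R1, §3.7]). *The elements $[u]$, for $u$ an admissible Lyndon–Shirshov word, form a basis of $L$.*

*Proof.* As in [R1], we use the Poincaré–Birkhoff–Witt (PBW) theorem. By §2, no nonzero element of $I\cap T_k$ has an admissible leading word. So the stated elements are linearly independent in $L\subset T/I$.

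Factor an admissible word as $w=u_1\cdots u_m$ as above. Each $u_j$ is admissible, and $p_w=[u_1]\cdots[u_m]$ equals $w$ plus a combination of smaller rearrangements of $w$. The elimination in Step 3 therefore still terminates if we use $p_w$ in place of $e_w$ for admissible $w$. Hence the $p_w$ span $T/I=U(L)$.

Extend the stated elements to an ordered basis of $L$. By PBW, ordered monomials in a proper subset of this basis cannot span $U(L)$. So nothing was added. ∎

### The associative case

Here $N:\mathcal B\times\mathcal B\to\mathbb Z_{\ge0}$ is arbitrary. Let $A$ be the coefficient algebra of the free associative conformal algebra with this locality function. By the Appendix, $A$ is the nonunital associative algebra with generators $X$ and relations
$$\sum_s(-1)^s\binom{N(b,a)}s\,b(n-s)a(m+s)=0,$$
and $A_+$ is generated by the letters of nonnegative index.

**Theorem 4** ([R1, §3.8]). *For each pair $a,b$, choose a set $W(a,b)$ of $N(a,b)$ consecutive integers. The nonempty words $a_1(n_1)\cdots a_k(n_k)$ with $n_i\in W(a_i,a_{i+1})$ for all $i<k$ form a basis of $A$. Those with $0\le n_i<N(a_i,a_{i+1})$ for all $i<k$ and $n_k\ge0$ form a basis of $A_+$.*

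*Proof.* Fix $a_1,\dots,a_k$, put $N_i=N(a_i,a_{i+1})$, and identify the word above with $t_1^{n_1}\cdots t_k^{n_k}$. The corresponding direct summand of $A$ is
$$\Bbbk[t_1^{\pm1},\dots,t_k^{\pm1}]\big/\big((t_i-t_{i+1})^{N_i}:i<k\big).$$
Let $R$ be a commutative ring, and let $p\in R[t]$ be monic of degree $d$ with invertible constant term. Then any $d$ consecutive powers of $t$ form an $R$-basis of $R[t^{\pm1}]/(p)=R[t]/(p)$. Starting from $\Bbbk[t_k^{\pm1}]$, apply this to $t_{k-1},\dots,t_1$ in turn. This gives the basis of $A$.

The corresponding summand of $A_+$ is the image of $\Bbbk[t_1,\dots,t_k]$. The stated monomials span it, by division with remainder in $t_1,\dots,t_{k-1}$ in turn. They are independent by the first part. ∎

## Appendix. The standard description (2)

A conformal algebra $C$ is a $\Bbbk[D]$-module with bilinear products $a_{(j)}b$ for $j\ge0$. For fixed $a,b$ these vanish for large $j$. The operator $D$ is a derivation of each product, and $(Da)_{(j)}b=-j\,a_{(j-1)}b$.

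The coefficient algebra $\operatorname{Coeff}C$ is spanned by symbols $c(n)$, linear in $c\in C$, subject to $(Dc)(n)=-n\,c(n-1)$. Its product is
$$a(m)\cdot b(n)=\sum_{j\ge0}\binom mj(a_{(j)}b)(m+n-j). \tag{6}$$
One calls $C$ Lie, or associative, if $\operatorname{Coeff}C$ is. Applying Pascal's rule $d$ times to (6) gives
$$\sum_{s=0}^d(-1)^s\binom ds\,a(m-s)\cdot b(n+s)=\sum_{j\ge d}\binom{m-d}{j-d}(a_{(j)}b)(m+n-j). \tag{7}$$
In particular, for $m=d$,
$$(a_{(d)}b)(n)=\sum_{s=0}^d(-1)^s\binom ds\,a(d-s)\cdot b(n+s). \tag{8}$$

Two series $\sum a(n)z^{-n-1}$ and $\sum b(n)z^{-n-1}$ over an algebra are *local* if, for some $d$, the left side of (7) vanishes for all $m,n$. We use the basic construction of the subject, a consequence of Dong's lemma [K, Chapter 2]:

> Pairwise local series over a Lie (respectively associative) algebra generate, under $d/dz$ and the products (8), a Lie (respectively associative) conformal algebra of series whose coefficients satisfy (6).

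Now let $C$ be the free Lie conformal algebra of §1. It is generated by $\mathcal B$ and is universal for the conditions $a_{(j)}b=0$, where $a,b\in\mathcal B$ and $j\ge N$. Let $L'$ be the Lie algebra with generators $X$ and relations (1).

By (7) with $d=N$, there is a homomorphism $L'\to L$ fixing $X$. It is onto by (8) and the rule for $(Dc)(n)$. By the quoted construction and freeness, the assignment $a\mapsto\sum a(n)z^{-n-1}$ extends to a homomorphism from $C$ to a conformal algebra of series over $L'$. Taking coefficients gives a homomorphism $L\to L'$ fixing $X$. Thus $L=L'$ and $U(L)=T/I$.

By (6), $L_+$ is a subalgebra. By (8) and the rule for $(Dc)(n)$, it is generated by the letters of nonnegative index. Hence $U(L_+)$, which embeds in $U(L)$ by PBW, is the image of $T^+$, and $U(L)L_+$ is the image of $J$. This proves (2). The same argument gives the descriptions of $A$ and $A_+$ used in §3.
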